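# Linear-time solvers and optimal adaptive BEM, uniformly in the geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest-order Galerkin boundary element method (BEM) for the weakly-singular integral equation of the 3D Laplacian, with the surface regarded as part of the input. The surface may have any number of components, handles, free edges, and junctions. It enters our constants only through one local mesh-quality parameter. We construct an explicit multilevel preconditioner with bounded condition number which is applied in $O(N)$ operations and needs neither a mesh hierarchy nor a coarse solve. After a setup phase, it yields the Galerkin solution to relative accuracy $\varepsilon$ in $O(N\log^7(2/\varepsilon))$ operations, matrix compression included. We then prove that adaptive BEM with inexact PCG solver converges at optimal rates, with constants that are uniform in the geometry. For a system of conductors described by $N_0$ triangles, it reaches relative energy error $\varepsilon$ with $O(N_0\,\varepsilon^{-2})$ elements, summed over all solver steps.

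## 1. Introduction

**1.1. Model problem.** Let $\mathcal T$ be a set of $N$ compact non-degenerate triangles in $\mathbb R^3$ whose pairwise intersections have area zero, and let $\Gamma$ be their union. The set $\Gamma$ need not be connected, a manifold, or part of a Lipschitz boundary. The unknown is the density $\phi^\star$ in
$$
(V\phi^\star)(x):=\int_\Gamma G(x-y)\,\phi^\star(y)\,dy=f(x)\quad (x\in\Gamma),\qquad G(x):=\frac1{4\pi|x|}. \tag{1}
$$
By scaling, we may suppose that $\operatorname{diam}\Gamma\le1$. Let $\chi_T$ be the characteristic function of $T$, and set $\mu_T(v):=|T|^{-1}\int_Tv$. In the basis $\chi_T/|T|$ of the piecewise constants $\mathcal P^0(\mathcal T)$, the Galerkin method reads
$$
\mathbf A\mathbf x^\star=\mathbf f,\qquad \mathbf A[T,T']:=\frac1{|T||T'|}\int_T\int_{T'}G(x-y)\,dy\,dx,\qquad \mathbf f[T]:=\mu_T(f). \tag{2}
$$
BEM is often chosen because the geometry is complicated, as for integrated circuits or suspensions. A large part of the mesh then serves merely to describe $\Gamma$. We ask whether the computational costs remain optimal when $\Gamma$ is allowed to vary with $N$.

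**1.2. State of the art.** Optimal rates for adaptive BEM were established in [FKMP13, Gan13]; see [CFPP14] for the abstract theory and [BFPP26] for a recent contribution. Führer, Haberl, Praetorius, and Schimanko [FHPS19] included the preconditioned conjugate gradient method (PCG) in the adaptive loop and obtained almost optimal costs, neglecting the compression error; see also [GHPS21]. Their 3D preconditioner is analyzed on the boundary of a simply connected Lipschitz polyhedron, and screens are left open. More general surfaces have since been treated by operator preconditioning [SvV20], which goes back to [SW98], and by multilevel methods of linear cost [SvV21, Füh22]. Multi-screens are considered in [CU22]. Compression at linear cost on a fixed patch structure is available for wavelets [DHS06].

These results concern one fixed surface. Their constants depend on $\Gamma$ or on the initial mesh $\mathcal T_0$, and the preconditioner of [FHPS19] inverts the dense matrix on $\mathcal T_0$. For an array of a million small cubes, this coarse solve is the whole difficulty. Methods designed for complex geometries exist, e.g. [TW03], but we know of no geometry-independent condition number bound for them. Bounds of this kind are known for finite elements on volume meshes, at nearly linear cost, through graph Laplacian solvers [ST14, BHV08]. The nearly linear factorization of [SSO21] is proved for points which fill a domain.

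Our preconditioner combines multilevel splines on a background grid, in the spirit of [BPX90], with the two-sweep elimination used for Kalman smoothing on trees [CWB94]. Trees with overlapping cells were proposed in [IFW97] to reduce block artifacts, and the comparison of capacities with tree networks is familiar from potential theory [BP92]. The new observation (Lemma 11) is that such an elimination can be run on the graph of the spline refinement relation, which is not a tree. Its result lies between two energies which are both controlled by the Dirichlet integral, and no constant accumulates over the levels.

**1.3. Outline and main results.** Section 2 fixes the notation and the local mesh parameter $\gamma$. Section 3 states four results, whose constants depend on the geometry only through $\gamma$.

- Theorem 2 gives a preconditioner of linear cost and bounded condition number.
- Theorem 4 gives a solver for (2) whose cost per right-hand side is linear in $N$.
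- Theorem 6 gives error control, linear convergence, and optimal cumulative cost for the adaptive algorithm of [FHPS19].
- Theorem 7 gives a worst-case bound for conductors, which involves no approximation class.

These theorems are proved in Sections 4–7, respectively.

## 2. Preliminaries and notation

Unless stated otherwise, the constants in $\lesssim$, $\simeq$, and $O(\cdot)$ depend only on $\gamma$. Real arithmetic, comparisons, rounding, and elementary functions have unit cost.

**2.1. Functional analytic setting.** Let $\dot H^1:=\{v\in L^6(\mathbb R^3):\nabla v\in L^2(\mathbb R^3)\}$ and $\langle\psi,v\rangle:=\int_\Gamma\psi v$. The trace of $v\in\dot H^1$ on any plane is bounded in $L^4$ by a multiple of $\|\nabla v\|_{L^2(\mathbb R^3)}$. For $\psi\in L^{4/3}(\Gamma)$, we regard $V\psi$ as a function on $\mathbb R^3$. It is the Riesz representative of $\psi$ in $\dot H^1$, so that
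$$
\|\psi\|_V:=\langle\psi,V\psi\rangle^{1/2}=\|\nabla V\psi\|_{L^2(\mathbb R^3)}=\sup_{0\ne v\in\dot H^1}\frac{\langle\psi,v\rangle}{\|\nabla v\|_{L^2(\mathbb R^3)}}. \tag{3}
$$
The energy space $\mathcal H$ is the closure of $L^2(\Gamma)$ in the dual of $\dot H^1$. For Lipschitz boundaries and screens, it is $\widetilde H^{-1/2}(\Gamma)$. Since $\mathbf A$ is the Gram matrix of the functionals $\mu_T$, all $\mathbf g=(g_T)_{T\in\mathcal T}$ satisfy
$$
\mathbf g\cdot\mathbf A^{-1}\mathbf g=\min\big\{\|\nabla v\|_{L^2(\mathbb R^3)}^2:\ v\in\dot H^1,\ \mu_T(v)=g_T\text{ for all }T\big\}. \tag{4}
$$

**2.2. Meshes.** Let $h_T$ be the diameter and $x_T$ the centroid of $T$, and put $h|_T:=h_T$. For some $\gamma\ge1$ and all $T\ne T'$ in $\mathcal T$, we consider the following conditions.

- **(M1)** $h_T^2\le\gamma\,|T|$.
- **(M2)** $h_T\le\gamma\operatorname{dist}(x_T,T')$.
- **(M3)** $h_T\le\gamma\,(h_{T'}+\operatorname{dist}(T,T'))$.
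- **(M4)** $\operatorname{dist}(x,T\cap T')\le\gamma\operatorname{dist}(x,T')$ for all $x\in T$, where $\operatorname{dist}(x,\emptyset):=h_T$.

Here, (M1) is shape regularity and (M3) is local quasi-uniformity. Conditions (M2) and (M4) exclude very acute folds and gaps which are much thinner than the adjacent triangles. None of them restricts the global shape of $\Gamma$. For instance, every finite set of faces of a cubic grid, each cut into two triangles, satisfies (M1)–(M4) with an absolute constant.

Suppose (M1)–(M2). The open balls $B(x_T,h_T/(2\gamma))$ are pairwise disjoint, and each meets only its own triangle. Hence, for all $r,t>0$,
$$
\text{a ball of radius } r \text{ meets } O(1+(r/t)^3) \text{ triangles with } t/2<h_T\le t. \tag{5}
$$
Let $\beta_T$ be the multiple of $(1-2\gamma|x-x_T|/h_T)_+$ with $\mu_T(\beta_T)=1$. Then
$$
\mu_{T'}(\beta_T)=\delta_{TT'},\qquad \Big\|\nabla\sum_Tt_T\beta_T\Big\|_{L^2(\mathbb R^3)}^2\lesssim\sum_Th_Tt_T^2. \tag{6}
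$$
For $\psi=\sum_T\mathbf x[T]\chi_T/|T|$, the choice $t_T=\mathbf x[T]/h_T$ in (3) gives the inverse estimate
$$
\|h^{1/2}\psi\|_{L^2(\Gamma)}^2\simeq\sum_T\mathbf x[T]^2/h_T\lesssim\|\psi\|_V^2. \tag{7}
$$

**2.3. Mesh-refinement.** An initial mesh $\mathcal T_0$ is *$\gamma$-regular* if it satisfies (M1), (M3), and (M4), and if two distinct triangles meet in a common edge, in a common vertex, or not at all. An edge may belong to more than two triangles.

We use red refinement, which splits a triangle into four similar ones. The generation $\operatorname{gen}T$ counts the splittings which lead from $\mathcal T_0$ to $T$. Let $\mathbb T$ be the set of all refinements of $\mathcal T_0$ which are *graded*, i.e., in which the generations of touching triangles differ by at most one. Hanging nodes are allowed.

For $\mathcal M\subseteq\mathcal T\in\mathbb T$, the mesh $\operatorname{refine}(\mathcal T,\mathcal M)$ is obtained by splitting each triangle of $\mathcal M$, and each triangle which is reached from $\mathcal M$ by a chain of touching triangles whose generations decrease by one at each step. The result is again graded.

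**2.4. A posteriori error control.** Let $H^1(\Gamma)$ consist of the functions which are $H^1$ on each triangle of $\mathcal T_0$ and whose traces agree on common edges. By Lemma 15 below, each $f\in H^1(\Gamma)$ is a bounded functional on $\mathcal H$. Thus (1) has a unique weak solution $\phi^\star\in\mathcal H$. For $\mathcal T_\bullet\in\mathbb T$, let $\phi_\bullet^\star\in\mathcal P^0(\mathcal T_\bullet)$ be its Galerkin approximation. We use the weighted-residual estimator of [CMS01],
$$
\eta_\bullet(\mathcal U,\psi)^2:=\sum_{T\in\mathcal U}h_T\|\nabla_\Gamma(f-V\psi)\|_{L^2(T)}^2,\qquad \eta_\bullet(\psi):=\eta_\bullet(\mathcal T_\bullet,\psi).
$$

**2.5. Background splines.** Let $\varphi\in W^{2,\infty}(\mathbb R^3)$ be the tensor-product quadratic cardinal B-spline with support $[0,3]^3$. A *node* is a pair $z=(\ell,k)\in\mathbb N_0\times\mathbb Z^3$. It has level $\ell(z):=\ell$, width $h_z:=2^{-\ell}$, and spline $\varphi_z:=\varphi(2^\ell\cdot-k)$, whose support $\omega_z$ has center $x_z$. The splines of each level form a partition of unity, and
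$$
\varphi_z=\sum_{\ell(y)=\ell(z)+1}w_{zy}\,\varphi_y,\qquad \sum_zw_{zy}=1\quad\text{if }\ell(y)\ge1. \tag{8}
$$
The nonzero weights belong to the *children* $y=(\ell+1,2k+i)$, $i\in\{0,1,2,3\}^3$. They are tensor products of the mask $(1,3,3,1)/4$. Children satisfy $\omega_y\subset\omega_z$. We write
$$
\|v\|_z:=h_z^{-1}\|v\|_{L^2(\omega_z)}.
$$

## 3. Main results

**3.1. Optimal multilevel preconditioner.** Define $\ell_T\in\mathbb N_0$ by $2^{-\ell_T-1}<h_T\le2^{-\ell_T}$, and let $L:=1+\max_T\ell_T$. Thus $L\le1+\log_2(1/\min_Th_T)$. For $n_0\in\mathbb N_0$, set
$$
\mathcal Z(n_0):=\{z:\ \omega_z\cap T\ne\emptyset\text{ and }\ell(z)\le\ell_T+n_0\text{ for some }T\in\mathcal T\},\qquad\mathcal Z:=\mathcal Z(0).
$$
These sets contain all parents of their elements. We attach each triangle as an additional child by setting $w_{zT}:=\varphi_z(x_T)$ if $\ell(z)=\ell_T$, and $w_{zT}:=0$ otherwise. Then $\sum_zw_{zT}=1$.

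With $\mathbf e(x):=(1,x)\in\mathbb R^4$, we identify $q\in\mathbb R^4$ with the affine function $q(x)=q\cdot\mathbf e(x)$. Let $\mathbf M_z$ be the symmetric $4\times4$ matrix with $q\cdot\mathbf M_zq=\|q\|_z^2$. In the following algorithm, $z$ ranges over $\mathcal Z$ and $y$ over $\mathcal Z\cup\mathcal T$.

**Algorithm 1.** **Setup:** Put $\mathbf K_T:=h_T\,\mathbf e(x_T)\mathbf e(x_T)^\top$. From fine to coarse, compute
$$
\mathbf C_z:=\sum_yw_{zy}\mathbf K_y,\qquad\mathbf R_z:=(\mathbf M_z+\mathbf C_z)^{-1},\qquad\mathbf K_z:=\mathbf M_z\mathbf R_z\mathbf C_z .
$$
**Input:** A vector $\mathbf g=(g_T)_{T\in\mathcal T}$.

(i) Put $\mathbf b_T:=h_Tg_T\,\mathbf e(x_T)$. From fine to coarse, compute $\mathbf a_z:=\sum_yw_{zy}\mathbf b_y$ and $\mathbf b_z:=\mathbf M_z\mathbf R_z\mathbf a_z$.

(ii) From coarse to fine, compute $\widehat q_y:=\sum_zw_{zy}q_z$ (which is zero on level $0$) and $q_z:=\mathbf R_z(\mathbf M_z\widehat q_z+\mathbf a_z)$.

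**Output:** $(\mathbf S\mathbf g)_T:=h_T\,\big(g_T-\widehat q_T(x_T)\big)$.

**Theorem 2.** *Suppose (M1)–(M2). Then $\mathbf S$ is symmetric, and there is a constant $C$, depending only on $\gamma$, such that*
$$
C^{-1}\,\mathbf g\cdot\mathbf A^{-1}\mathbf g\le\mathbf g\cdot\mathbf S\mathbf g\le C\,\mathbf g\cdot\mathbf A^{-1}\mathbf g\qquad\text{for all }\mathbf g. \tag{9}
$$
*In particular, $\operatorname{cond}_2(\mathbf S^{1/2}\mathbf A\mathbf S^{1/2})\le C^2$. After a setup of $O(NL)$ operations, $\mathbf S$ can be applied in $O(N)$ operations.*

**Remark 3.** The matrix $\mathbf S$ depends only on the centroids and diameters of the triangles. The mesh need not be conforming, locally quasi-uniform, or generated by refinement. By [FHPS19, Lemma 1], each step of PCG with $\mathbf S$ reduces the algebraic error in the energy norm at least by the factor $q_{\rm pcg}:=(1-C^{-2})^{1/2}$.

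**3.2. Linear-time solver.** The next result also accounts for the products with the dense matrix $\mathbf A$.

**Theorem 4.** *Suppose (M1)–(M3), and let $0<\varepsilon<1$. After a setup of $O(NL\log^9(2/\varepsilon))$ operations, one can compute for any right-hand side in (2) a vector $\mathbf x$ with*
$$
\|\mathbf x^\star-\mathbf x\|_{\mathbf A}\le\varepsilon\,\|\mathbf x^\star\|_{\mathbf A}
$$
*in $O(N\log^7(2/\varepsilon))$ operations. Here $\|\mathbf x\|_{\mathbf A}^2:=\mathbf x\cdot\mathbf A\mathbf x$.*

**3.3. Optimal convergence of the adaptive algorithm.** We consider the algorithm of [FHPS19], run with the preconditioner $\mathbf S$ and the refinement of Section 2.3.

**Algorithm 5.** **Input:** A $\gamma$-regular mesh $\mathcal T_0$, data $f\in H^1(\Gamma)$, and parameters $0<\theta\le1$, $\lambda>0$, $C_{\rm mark}\ge1$. Put $\phi_{00}:=0$. For $j=0,1,2,\dots$, proceed as follows.

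(i) Starting from $\phi_{j0}$, compute PCG iterates $\phi_{j1},\phi_{j2},\dots$ on $\mathcal T_j$. Stop at the first $k\ge1$ with $\|\phi_{jk}-\phi_{j(k-1)}\|_V\le\lambda\,\eta_j(\phi_{jk})$.

(ii) Choose $\mathcal M_j\subseteq\mathcal T_j$ with $\theta\,\eta_j(\phi_{jk})\le\eta_j(\mathcal M_j,\phi_{jk})$, whose cardinality is at most $C_{\rm mark}$ times the least possible one.

(iii) Put $\mathcal T_{j+1}:=\operatorname{refine}(\mathcal T_j,\mathcal M_j)$ and $\phi_{(j+1)0}:=\phi_{jk}$.

We number all PCG steps consecutively by $\nu=1,2,\dots$. If step $\nu$ produces $\phi_{jk}$, we write
$$
N_\nu:=\#\mathcal T_j,\qquad\Lambda_\nu^2:=\|\phi^\star-\phi_{jk}\|_V^2+\eta_j(\phi_{jk})^2 .
$$
The index $\nu=0$ refers to $\phi_{00}$, so that $N_0=\#\mathcal T_0$. If $m$ is the first index with $\Lambda_m\le\varepsilon$, we set $\operatorname{cost}(\varepsilon):=\sum_{\nu=1}^mN_\nu$. For $s>0$, let
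$$
\|\phi^\star\|_{\mathbb A_s}:=\sup_{n\in\mathbb N_0}\,(n+1)^s\min\{\eta_\bullet(\phi_\bullet^\star):\mathcal T_\bullet\in\mathbb T,\ \#\mathcal T_\bullet-N_0\le n\}.
$$

**Theorem 6.** *Algorithm 5 has the following properties.*

*(a) For all iterates with $k\ge1$, and with $C_{\rm rel}=C_{\rm rel}(\gamma)$,*
$$
\|\phi^\star-\phi_{jk}\|_V\le C_{\rm rel}\big(\eta_j(\phi_{jk})+\|\phi_{jk}-\phi_{j(k-1)}\|_V\big).
$$

*(b) There are $C_{\rm lin}\ge1$ and $0<q_{\rm lin}<1$, depending only on $\gamma,\theta,\lambda$, such that $\Lambda_{\nu'}\le C_{\rm lin}\,q_{\rm lin}^{\nu'-\nu}\Lambda_\nu$ for all $\nu'\ge\nu\ge0$.*

*(c) Let $\theta$ and $\lambda$ be smaller than positive thresholds which depend only on $\gamma$. Then, for all $s>0$ and $0<\varepsilon<\Lambda_0$,*
$$
\operatorname{cost}(\varepsilon)\le C_{\rm opt}\Big(N_0\log(2\Lambda_0/\varepsilon)+\|\phi^\star\|_{\mathbb A_s}^{1/s}\,\varepsilon^{-1/s}\Big), \tag{10}
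$$
*where $C_{\rm opt}$ depends only on $\gamma,\theta,\lambda,C_{\rm mark}$, and $s$.*

**3.4. Worst-case computational complexity.** In (10), the geometry still enters through $\|\phi^\star\|_{\mathbb A_s}$. For conductors with prescribed voltages, this dependence can be made explicit as well. Let $L_0$ be the value of $L$ for $\mathcal T_0$.

**Theorem 7.** *Let $\mathcal T_0$ be $\gamma$-regular, and let $f\ne0$ be constant on each connected component of $\Gamma$. Then*
$$
\|\phi^\star\|_{\mathbb A_{1/2}}\lesssim N_0^{1/2}\,\|\phi^\star\|_V . \tag{11}
$$
*Moreover, the following holds for $0<\varepsilon<1$.*

*(a) Under the assumptions of Theorem 6(c), $\operatorname{cost}(\varepsilon\|\phi^\star\|_V)\le C\,N_0\,\varepsilon^{-2}$ with $C=C(\gamma,\theta,\lambda,C_{\rm mark})$.*

*(b) A piecewise constant $\phi$ with $\|\phi^\star-\phi\|_V\le\varepsilon\|\phi^\star\|_V$ can be computed in $O(N_0L_0\,\varepsilon^{-2}\log^{10}(2/\varepsilon))$ operations, including setup, integration, and compression.*

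**Remark 8.** The rate $1/2$ in (11) is the one observed for the screen in [FHPS19, Section 4.4]. As in that work, Algorithm 5 is analyzed with exact integrals. Under the cost model used there, step $\nu$ takes $O(N_\nu\log^2(1+N_\nu))$ operations, to which one setup of $\mathbf S$ per mesh must be added. Theorems 2, 4, and 7(b) need no such assumption. We have not optimized the constants or the powers of the logarithms, and we do not treat rounding errors or the hyper-singular equation.

## 4. Proof of Theorem 2 (Optimal Multilevel Preconditioner)

**4.1. Multilevel estimates.** For $v\in W^{2,\infty}(\mathbb R^3)$ with support in $\omega_z$, let
$$
[v]_z:=h_z^{1/2}\sum_{i=0}^2h_z^i\,\|D^iv\|_{L^\infty}.
$$
Whenever we write $[v]_z$, this support condition is understood. By scaling, $[\varphi_zq]_z\lesssim\|q\|_z$ for affine $q$. The first lemma is standard and does not involve $\Gamma$. The sums in this subsection run over all nodes.

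**Lemma 9.** *With absolute constants, all families $(v_z)$ with $\sum_z[v_z]_z^2<\infty$ and all $u\in H^1(\mathbb R^3)$ satisfy*
$$
\Big\|\sum_zv_z\Big\|_{H^1(\mathbb R^3)}^2\lesssim\sum_z[v_z]_z^2,\qquad\sum_z\min_{q\text{ affine}}\|u-q\|_z^2\lesssim\|\nabla u\|_{L^2(\mathbb R^3)}^2 .
$$

*Proof.* Let $\mathcal F$ denote the Fourier transform, and put $v_\ell:=\sum_{\ell(z)=\ell}v_z$. The supports on one level have bounded overlap, so
$$
\int(4^\ell+4^{-\ell}|\xi|^4)\,|\mathcal Fv_\ell|^2\,d\xi\lesssim\sum_{\ell(z)=\ell}[v_z]_z^2.
$$
The first estimate follows from the Cauchy–Schwarz inequality, since $\sum_{\ell\ge0}(4^\ell+4^{-\ell}|\xi|^4)^{-1}\lesssim(1+|\xi|^2)^{-1}$.

For the second estimate, split $u$ at the frequency $|\xi|=2^\ell$ and apply the Bramble–Hilbert lemma to the low-frequency part. Level $\ell$ then contributes at most a multiple of $\int\min\{4^\ell,4^{-\ell}|\xi|^4\}\,|\mathcal Fu|^2\,d\xi$. The sum of these minima over $\ell$ is $O(|\xi|^2)$. ∎

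The second lemma shows that the mean over $T$ is essentially determined by the levels up to $\ell_T$, evaluated at the centroid.

**Lemma 10.** *Let $v=\sum_zv_z$ be as in Lemma 9. Then*
$$
\sum_{T\in\mathcal T}h_T\Big|\mu_T(v)-\sum_{\ell(z)\le\ell_T}v_z(x_T)\Big|^2\lesssim\sum_z[v_z]_z^2 .
$$

*Proof.* The series converges in $H^1(\mathbb R^3)$, where $\mu_T$ is continuous. Hence the difference on the left equals $\sum_{n\in\mathbb Z}d_{T,n}$, where $d_{T,n}$ is the contribution of the set $I_{T,n}$ of nodes with $\ell(z)=\ell_T+n$ and $\omega_z\cap T\ne\emptyset$.

Let $n>0$. Then $|T\cap\omega_z|\lesssim4^{-n}|T|$, and bounded overlap gives
$$
h_T\,d_{T,n}^2\le h_T\,\mu_T\Big(\Big|\sum_{z\in I_{T,n}}v_z\Big|^2\Big)\lesssim h_T4^{-n}\sum_{z\in I_{T,n}}h_z^{-1}[v_z]_z^2\lesssim2^{-n}\sum_{z\in I_{T,n}}[v_z]_z^2 .
$$
By (5), a node belongs to $I_{T,n}$ for only $O(1)$ triangles.

Let $n\le0$. Since $\mu_T(q)=q(x_T)$ for affine $q$, we have $|\mu_T(v_z)-v_z(x_T)|\lesssim h_T^2h_z^{-5/2}[v_z]_z$. As $\#I_{T,n}\lesssim1$, this gives
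$$
h_T\,d_{T,n}^2\lesssim2^{5n}\sum_{z\in I_{T,n}}[v_z]_z^2 .
$$
By (5), a node belongs to $I_{T,n}$ for $O(2^{-3n})$ triangles.

In both cases, $\sum_Th_Td_{T,n}^2\lesssim2^{-|n|}\sum_z[v_z]_z^2$. The triangle inequality in $\ell^2$ completes the proof. ∎

**4.2. Variational characterization of the sweeps.** Let $\mathcal Z_0$ be the set of nodes of level $0$ in $\mathcal Z$. The next lemma is purely algebraic. Its bounds contain no constants.

**Lemma 11.** *The matrix $\mathbf S$ is symmetric. The quantities of Algorithm 1 satisfy*
$$
\mathbf g\cdot\mathbf S\mathbf g\ \ge\ \sum_{z\in\mathcal Z}\|q_z-\widehat q_z\|_z^2+\sum_Th_T|g_T-\widehat q_T(x_T)|^2. \tag{12}
$$
*For every family $(\pi_z)_{z\in\mathcal Z}$ of affine functions,*
$$
\mathbf g\cdot\mathbf S\mathbf g\ \le\ \sum_{z\in\mathcal Z_0}\|\pi_z\|_z^2+\sum_{z,y\in\mathcal Z}w_{zy}\|\pi_y-\pi_z\|_y^2+\sum_{z,T}w_{zT}\,h_T|g_T-\pi_z(x_T)|^2. \tag{13}
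$$

*Proof.* Throughout, $z$ ranges over $\mathcal Z$ and $y$ over $\mathcal Z\cup\mathcal T$.

**Step 1.** From fine to coarse, define functions of $q\in\mathbb R^4$ by
$$
F_T(q):=h_T|g_T-q(x_T)|^2,\qquad F_z(q):=\min_{q'\in\mathbb R^4}\Big(\|q'-q\|_z^2+\sum_yw_{zy}F_y(q')\Big). \tag{14}
$$
By induction and completion of the square, each $F_y$ is a nonnegative, hence convex, quadratic function
$$
F_y(q)=q\cdot\mathbf K_yq-2\,\mathbf b_y\cdot q+c_y,\qquad c_T=h_Tg_T^2,\qquad c_z=\sum_yw_{zy}c_y-\mathbf a_z\cdot\mathbf R_z\mathbf a_z .
$$
Here we used $\mathbf M_z-\mathbf M_z\mathbf R_z\mathbf M_z=\mathbf K_z$. The minimizer in (14) is $q'=\mathbf R_z(\mathbf M_zq+\mathbf a_z)$. Since $\sum_zw_{zy}=1$ for $y\notin\mathcal Z_0$, summation of the recursion for $c_z$ gives
$$
\sum_{z\in\mathcal Z_0}F_z(0)=\sum_Th_Tg_T^2-\sum_z\mathbf a_z\cdot\mathbf R_z\mathbf a_z . \tag{15}
$$

**Step 2.** Let $\mathbf a_z',\mathbf b_y'$ belong to a second input $\mathbf g'$. The definitions in Algorithm 1 yield
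$$
\mathbf a_z'\cdot q_z=\mathbf b_z'\cdot\widehat q_z+\mathbf a_z'\cdot\mathbf R_z\mathbf a_z,\qquad\sum_z\mathbf a_z'\cdot q_z=\sum_y\mathbf b_y'\cdot\widehat q_y .
$$
Hence $\sum_T\mathbf b_T'\cdot\widehat q_T=\sum_z\mathbf a_z'\cdot\mathbf R_z\mathbf a_z$, and therefore
$$
\mathbf g'\cdot\mathbf S\mathbf g=\sum_Th_Tg_T'g_T-\sum_z\mathbf a_z'\cdot\mathbf R_z\mathbf a_z .
$$
Thus $\mathbf S$ is symmetric, and $\mathbf g\cdot\mathbf S\mathbf g$ equals (15).

**Step 3.** Given $(\pi_z)$, put $H_y:=F_y(0)$ for $y\in\mathcal Z_0$, and $H_y:=\sum_zw_{zy}F_y(\pi_z)$ otherwise. Exchanging the order of summation, we see that
$$
\mathbf g\cdot\mathbf S\mathbf g=\sum_{z\in\mathcal Z_0}H_z=\sum_z\Big[H_z-\sum_yw_{zy}F_y(\pi_z)\Big]+\sum_TH_T .
$$
Insert the competitor $q'=\pi_z$ in (14). It shows that the bracket is at most $\|\pi_z\|_z^2$ on level $0$, and at most $\sum_{z'}w_{z'z}\|\pi_z-\pi_{z'}\|_z^2$ on the other levels. This proves (13).

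Now take $\pi_z=q_z$. Convexity gives $H_y\ge F_y(\widehat q_y)$. Since $q_z$ is the minimizer in (14) for $q=\widehat q_z$, the bracket is at least $\|q_z-\widehat q_z\|_z^2$. This proves (12). ∎

**4.3. Spectral equivalence.** For affine functions $\pi_z$ given on all nodes, put $\widehat\pi_y:=\sum_zw_{zy}\pi_z$ for nodes and triangles $y$. By (8), we have $\sum_{\ell(y)=\ell+1}\varphi_y\widehat\pi_y=\sum_{\ell(z)=\ell}\varphi_z\pi_z$. Therefore the functions $v_z:=\varphi_z(\pi_z-\widehat\pi_z)$ satisfy
$$
\sum_{\ell(z)\le\ell}v_z=\sum_{\ell(z)=\ell}\varphi_z\pi_z,\qquad\text{and in particular}\qquad\sum_{\ell(z)\le\ell_T}v_z(x_T)=\widehat\pi_T(x_T). \tag{16}
$$

*Proof of the lower estimate in (9).* Take $\pi_z:=q_z$ on $\mathcal Z$ and, recursively, $\pi_z:=\widehat\pi_z$ on all other nodes. Let $v:=\sum_zv_z$ and $t_T:=g_T-\mu_T(v)$. By (12), we have $\sum_z[v_z]_z^2\lesssim\mathbf g\cdot\mathbf S\mathbf g$. Lemmas 9 and 10, together with (16) and (12), give
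$$
\|\nabla v\|_{L^2(\mathbb R^3)}^2+\sum_Th_Tt_T^2\lesssim\mathbf g\cdot\mathbf S\mathbf g .
$$
The function $v+\sum_Tt_T\beta_T$ has the means $g_T$. Hence (4) and (6) prove the claim. ∎

*Proof of the upper estimate in (9).* Multiply the minimizer in (4) by a cutoff function of unit scale which equals one near $\Gamma$. Since $\operatorname{diam}\Gamma\le1$, the Sobolev inequality shows that the product $u$ satisfies
$$
\mu_T(u)=g_T,\qquad\|u\|_{H^1(\mathbb R^3)}^2\lesssim E:=\mathbf g\cdot\mathbf A^{-1}\mathbf g .
$$
For every node, let $\pi_z$ be the $L^2(\omega_z)$-projection of $u$ onto the affine functions, and put $\epsilon_z:=\|u-\pi_z\|_z$. Lemma 9 gives $\sum_z\epsilon_z^2\lesssim E$. If the node $y$ is a child of $z$, then $\|\pi_y-\pi_z\|_y\le\epsilon_y+2\epsilon_z$. On level $0$, we have $\|\pi_z\|_z\le\|u\|_{L^2(\omega_z)}$. So the first two sums in (13) are $O(E)$, even when extended over all nodes.

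By convexity, it follows that $\sum_z[v_z]_z^2\lesssim E$. Moreover, $\sum_zv_z=u$ by (16), because
$$
\Big\|u-\sum_{\ell(z)=\ell}\varphi_z\pi_z\Big\|_{L^2(\mathbb R^3)}^2\le4^{-\ell}\sum_z\epsilon_z^2\longrightarrow0 .
$$
Lemma 10 now gives $\sum_Th_T|g_T-\widehat\pi_T(x_T)|^2\lesssim E$.

Finally, suppose that $w_{zT}>0$ and $w_{z'T}>0$. Then $\omega_z\cap\omega_{z'}$ contains a cube $Q\ni x_T$ of side $h_z$, so
$$
h_T|(\pi_z-\pi_{z'})(x_T)|^2\lesssim h_z^{-2}\|\pi_z-\pi_{z'}\|_{L^2(Q)}^2\lesssim\epsilon_z^2+\epsilon_{z'}^2 .
$$
By (5), each node has $O(1)$ triangles as children. Hence $\sum_{z,T}w_{zT}h_T|(\widehat\pi_T-\pi_z)(x_T)|^2\lesssim E$. The third sum in (13) is therefore $O(E)$ as well. ∎

**4.4. Computational costs.** Since $\#\mathcal Z=O(NL)$, Algorithm 1 takes $O(NL)$ operations as it stands. We remove the factor $L$ by shortcutting long chains, as is done for compressed trees in [CK95]. The formulation below also covers Section 5.

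Fix $n_0=O(1)$. Two nodes of $\mathcal Z(n_0)$ are *linked* if one is a child of the other, or if they have the same level and their indices satisfy $|k-k'|_\infty\le203$. A triangle $T$ is linked to the nodes of level $\ell_T+n_0$ whose supports meet $T$. Each node and each triangle has $O(1)$ links.

A *two-sweep scheme of width $D$* stores two vectors in $\mathbb R^D$ at each node and computes them by given linear maps.

- The upward vector depends on the upward vectors of the children and on the inputs at linked triangles.
- The downward vector depends on the downward vectors of the parents and on the upward vectors of linked nodes of the same level.
- The output at $T$ depends on the input at $T$ and on the downward vectors of linked nodes.

**Lemma 12.** *After a setup of $O(NLD^3)$ operations, a two-sweep scheme can be evaluated in $O(ND^2)$ operations.*

*Proof.* Choose nested sets $X_0\subseteq X_1\subseteq\cdots$, where $X_\ell$ is a maximal $2^{-\ell}$-separated subset of the centroids. For $z\in\mathcal Z(n_0)$, choose $x(z)\in X_{\ell(z)}$ with $|x(z)-x_z|\lesssim h_z$. The nodes, the links, and these points are found from coarse to fine in $O(N)$ operations per level. To this end, one keeps the centroids sorted into dyadic cubes, with pointers between neighboring cubes.

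Let $n_1=O(1)$ be a sufficiently large integer, and put $X_\ell:=\emptyset$ for $\ell<0$. Call $z$ *busy* if it is linked to a triangle or if $x(z)\notin X_{\ell(z)-n_1-1}$. Each triangle and each centroid accounts for $O(1)$ busy nodes, so there are $O(N)$ of them. Suppose that $z,z'$ are linked and that neither is busy. Then $x(z)$ and $x(z')$ belong to $X_{\ell(z)-n_1}$, and their distance is $O(h_z)$ with a constant independent of $n_1$. By the choice of $n_1$, they coincide.

Group the nodes into *layers* on which both $x(z)$ and $\ell(z)$ are constant. Each layer has $O(1)$ nodes. Keep the $O(N)$ layers which contain a busy node or a node linked to a busy one. For fixed $x(z)$, the other layers form maximal runs of consecutive levels, which we call *chains*. By the preceding paragraph, a chain has outside links only to the kept layers directly above and below it. The upper one exists, since all nodes of level $0$ are busy and all other nodes have parents. Thus there are $O(N)$ chains.

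The upward vectors at the top of a chain depend linearly on those of the layer below the chain. The downward vectors at its bottom depend linearly on the latter and on the downward vectors of the layer above the chain. These maps are matrices of size $O(D)\times O(D)$. We compute them once, with $O(D^3)$ operations per layer, and use them in place of the chain. ∎

Algorithm 1 is a two-sweep scheme with $n_0=0$ and $D=4$, whose vectors are $\mathbf a_z$ and $q_z$. This completes the proof of Theorem 2.

## 5. Proof of Theorem 4 (Linear-Time Solver)

We use a fast multipole method [GR87] whose blocks are blended smoothly, in the spirit of multilevel summation [BL90]. Because of the smoothness, Lemma 9 bounds the compression error in the energy norm, with an expansion order that is independent of $N$.

**Step 1 (partition of unity).** For nodes $z=(\ell,k)$ and $z'=(\ell,k')$, let $\vartheta_{zz'}:=1$ if $|k-k'|_\infty\le100$, and $\vartheta_{zz'}:=0$ otherwise. Define
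$$
\Theta_\ell(x,x'):=\sum_{\ell(z)=\ell(z')=\ell}\vartheta_{zz'}\,\varphi_z(x)\varphi_{z'}(x').
$$
For $x\ne x'$ in $\Gamma$, we have $\Theta_0(x,x')=1$, and $\Theta_\ell(x,x')=0$ for large $\ell$. We expand $\Theta_{\ell-1}-\Theta_\ell$ by (8) and sum over $\ell\ge1$ to obtain
$$
1=\sum_{y,y'}\kappa_{yy'}\,\varphi_y(x)\varphi_{y'}(x'),\qquad\kappa_{yy'}:=\sum_{z,z'}w_{zy}w_{z'y'}\vartheta_{zz'}-\vartheta_{yy'} . \tag{17}
$$
Here $y,y'$ are nodes of the same level $\ell\ge1$. The coefficients are symmetric and lie in $[0,1]$. They vanish unless the indices of $y,y'$ satisfy $100<|k-k'|_\infty\le203$.

**Step 2 (approximate kernel).** Suppose that $\kappa_{zz'}\ne0$. Write $x=x_z+h_z\xi$ and $x'=x_{z'}+h_z\xi'$, so that $|\xi|_\infty,|\xi'|_\infty\le3/2$ on $\omega_z\times\omega_{z'}$. The function $G(k-k'+\xi-\xi')$ is holomorphic and bounded by one on the polydisc of radius $6$ in $\mathbb C^6$. Therefore
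$$
G(x-x')=h_z^{-1}\sum_{\alpha,\alpha'}c_{\alpha\alpha'}\,\xi^\alpha\xi'^{\alpha'},\qquad|c_{\alpha\alpha'}|\le6^{-|\alpha|-|\alpha'|}.
$$
For $p\ge1$, let $G_{zz'}$ be the part of this series with $|\alpha|+|\alpha'|\le p$, and put
$$
G_p(x,x'):=\sum_{z,z'}\kappa_{zz'}\,\varphi_z(x)\varphi_{z'}(x')\,G_{zz'}(x,x').
$$
This kernel is symmetric. Since $G\simeq h_z^{-1}$ on each block, (17) gives $|G-G_p|\lesssim2^{-p}G$ on $\Gamma\times\Gamma$. The same bound holds for the sum of the absolute values of the discarded terms, which justifies termwise integration.

**Step 3 (energy estimate).** For $\psi\in\mathcal P^0(\mathcal T)$, let $\sigma_z:=\sup\{\langle\psi,v\rangle:[v]_z\le1\}$. Choose $v_z$ with $[v_z]_z\le\sigma_z$ and $\langle\psi,v_z\rangle\ge\sigma_z^2/2$, and test (3) with finite sums of these functions. Lemma 9 then gives $\sum_z\sigma_z^2\lesssim\|\psi\|_V^2$. Since $[h_z^{-1/2}\varphi_z\xi^\alpha]_z\lesssim2^{|\alpha|}$, we infer that
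$$
\Big|\int_\Gamma\int_\Gamma(G-G_p)\,\psi(x)\psi(x')\,dx\,dx'\Big|\lesssim\sum_{z,z'}\kappa_{zz'}\sigma_z\sigma_{z'}\sum_{|\alpha|+|\alpha'|>p}3^{-|\alpha|-|\alpha'|}\lesssim2^{-p}\|\psi\|_V^2 .
$$

Call $T,T'$ *near* if $\operatorname{dist}(T,T')\le\max\{h_T,h_{T'}\}/(2\gamma)$. By (M3), near triangles have comparable diameters. By (5), each triangle is near to $O(1)$ others. Put $\mathbf A_p[T,T']:=\mathbf A[T,T']$ for near pairs. For all other pairs, let $\mathbf A_p[T,T']$ be the mean of $G_p$ over $T\times T'$.

For near pairs, the mean of $|G-G_p|$ is $O(2^{-p}/h_T)$. Together with (7), the preceding estimate therefore gives
$$
|\mathbf x\cdot(\mathbf A-\mathbf A_p)\mathbf x|\lesssim2^{-p}\,\mathbf x\cdot\mathbf A\mathbf x\qquad\text{for all }\mathbf x. \tag{18}
$$

**Step 4 (evaluation).** If $T,T'$ are not near, only levels $\ell\le\min\{\ell_T,\ell_{T'}\}+n_0$ contribute to $G_p$ on $T\times T'$, where $n_0=O(1)$. For arbitrary $T,T'$, let $\mathbf F[T,T']$ be the mean of the contribution of these levels. Then $\mathbf A_p-\mathbf F$ has $O(N)$ nonzero entries.

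To compute $\mathbf F\mathbf x$, we use functionals $m_z$ on the polynomials of degree at most $p$, and polynomials $q_z$ of that degree. With all nodes ranging over $\mathcal Z(n_0)$, they are defined by
$$
m_z(q):=\sum_yw_{zy}m_y(q)+\sum_{T:\ \ell_T+n_0=\ell(z)}\mathbf x[T]\,\mu_T(\varphi_zq),
$$
$$
q_y(x):=\sum_zw_{zy}q_z(x)+\sum_{y'}\kappa_{yy'}\,m_{y'}\big(G_{yy'}(x,\cdot)\big).
$$
By (8), $m_z(q)$ is the sum of $\mathbf x[T]\mu_T(\varphi_zq)$ over all $T$ with $\ell_T+n_0\ge\ell(z)$. A second use of (8) gives
$$
(\mathbf F\mathbf x)[T]=\sum_{\ell(z)=\ell_T+n_0}\mu_T(\varphi_zq_z).
$$
This is a two-sweep scheme of width $O(p^3)$. By Lemma 12, $\mathbf A_p$ is applied in $O(Np^6)$ operations.

The setup takes $O(NLp^9)$ operations. Indeed, the Taylor coefficients are needed for only finitely many values of $k-k'$. The moments $\mu_T(\varphi_zq)$ are integrals of polynomials over $O(1)$ polygons. Each near entry of $\mathbf F$ involves $O(L)$ blocks, and the near entries of $\mathbf A$ are known in closed form [GKD24].

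**Step 5 (solution).** Choose $p\lesssim\log(2/\varepsilon)$ such that (18) holds with the factor $\varepsilon/4$. Then $\|\mathbf A_p^{-1}\mathbf f-\mathbf x^\star\|_{\mathbf A}\le(\varepsilon/3)\|\mathbf x^\star\|_{\mathbf A}$. By Theorem 2, $\mathbf S^{1/2}\mathbf A_p\mathbf S^{1/2}$ has condition number $O(1)$. Hence $O(\log(2/\varepsilon))$ PCG steps for $\mathbf A_p\mathbf x=\mathbf f$, started from zero, give the required accuracy. ∎

## 6. Proof of Theorem 6 (Optimality of the Adaptive Algorithm)

We verify the hypotheses of the abstract analysis in [FHPS19] with constants that depend only on $\gamma$. To this end, all arguments use the norm (3) and are local in $\mathbb R^3$. No charts of $\Gamma$ are involved.

**6.1. Properties of the mesh-refinement.**

**Lemma 13.** *Every $\mathcal T\in\mathbb T$ satisfies (M1)–(M3) with a constant that depends only on $\gamma$. Moreover, there is $0<c_0=c_0(\gamma)\le1$ such that disjoint $T,T'\in\mathcal T$ satisfy $\operatorname{dist}(T,T')\ge8c_0h_T$.*

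*Proof.* Condition (M1) is inherited by similarity. Let $T\ne T'$ lie in $K,K'\in\mathcal T_0$, respectively. If $K=K'$, then $\operatorname{dist}(x_T,T')\ge\operatorname{dist}(x_T,\partial T)\gtrsim h_T$. Otherwise, (M4) gives $\gamma\operatorname{dist}(x_T,T')\ge\operatorname{dist}(x_T,\partial K)\gtrsim h_T$. This proves (M2). Touching triangles have comparable diameters, by gradedness and (M3) for $\mathcal T_0$. Hence (M3) will follow from the last assertion.

Let $x\in T$ and $x'\in T'$ satisfy $|x-x'|\le\epsilon h_T$, where $\epsilon$ is small in terms of $\gamma$. By (M4), or trivially if $K=K'$, there is $x''\in K\cap K'$ with $|x-x''|\le\gamma\epsilon h_T$. Consider the conforming mesh of all triangles of generation $\operatorname{gen}T+1$. It has a vertex $a$ whose hat function is at least $1/3$ at $x''$. This function is Lipschitz on $K$ and on $K'$ with constant $O(1/h_T)$, so it is positive at $x$ and at $x'$.

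Consequently $a\in T$. Also $a\in S'$, where $S'\ni x'$ is a triangle of generation $\operatorname{gen}T+1$ which is nested with $T'$. If $T'\subsetneq S'$, then some element of $\mathcal T$ of generation at least $\operatorname{gen}T+2$ contains $a$. This contradicts gradedness. Hence $S'\subseteq T'$, and $T$ touches $T'$. ∎

Let $U_T$ and $U_T^+$ be the open neighborhoods of $T$ in $\mathbb R^3$ of radius $c_0h_T$ and $4c_0h_T$. The sets $U_T^+$ and $U_{T'}^+$ meet only if $T$ touches $T'$. By (5), each triangle touches $O(1)$ others, so these sets have bounded overlap. Let $\Omega_T$ be the union of all triangles which touch $T$, including $T$.

The next proof follows the charging argument of [BDD04].

**Lemma 14.** *The overlay of $\mathcal T,\mathcal T'\in\mathbb T$ belongs to $\mathbb T$ and has at most $\#\mathcal T+\#\mathcal T'-N_0$ elements. The meshes of Algorithm 5 satisfy*
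$$
\#\mathcal T_j-N_0\lesssim\sum_{i<j}\#\mathcal M_i .
$$

*Proof.* Suppose that $T$ and $S$ touch in the overlay, with $\operatorname{gen}S\le\operatorname{gen}T-2$ and, say, $T\in\mathcal T$. Then the element of $\mathcal T$ containing $S$ contradicts the gradedness of $\mathcal T$. The cardinality bound follows by counting splittings.

Give $\Gamma$ the path metric in which each initial triangle is equilateral with side one. The triangles of generation $n$ then form a complex of equilateral triangles of side $2^{-n}$ and bounded valence. Hence a ball of radius $6\cdot2^{-n}$ meets $O(1)$ of them.

If $R$ is split in step $i<j$, the definition of refine provides $M(R)\in\mathcal M_i$ with
$$
\operatorname{gen}M(R)\ge\operatorname{gen}R,\qquad\operatorname{diam}(R\cup M(R))\le2\cdot2^{-\operatorname{gen}R}.
$$
Fix such an $R$, and let $n:=\operatorname{gen}R$ and $M_0:=M(R)$. As long as $t_k:=\sum_{i\le k}2^{n-\operatorname{gen}M_i}<1$, we have $\operatorname{gen}M_k>n$ and may define $M_{k+1}:=M(\text{parent of }M_k)$.

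These triangles have generation at least $n$ and were marked at strictly decreasing times. So they are distinct, and the process ends with $t_k\ge1$. Each of them satisfies $\operatorname{diam}(R\cup M_k)\le(2+4t_{k-1})2^{-n}\le6\cdot2^{-n}$, where $t_{-1}:=0$. Summing over all split triangles $R$, we obtain
$$
\frac{\#\mathcal T_j-N_0}{3}\lesssim\sum_{i<j}\sum_{M\in\mathcal M_i}\ \sum_{n\le\operatorname{gen}M}2^{n-\operatorname{gen}M}\le2\sum_{i<j}\#\mathcal M_i .\qquad∎
$$

**6.2. Axioms of adaptivity.** For $T\in\mathcal T\in\mathbb T$, define on $\mathbb R^3$
$$
\widetilde\zeta_T:=\Big(1-\frac{\operatorname{dist}(\cdot,T)}{c_0h_T}\Big)_+,\qquad\zeta_T:=\frac{\widetilde\zeta_T}{\max\{1,\sum_{S\in\mathcal T}\widetilde\zeta_S\}} .
$$
Then $\zeta_T$ vanishes outside $U_T$, $|\nabla\zeta_T|\lesssim h_T^{-1}$, and $\sum_T\zeta_T=1$ on $\Gamma$.

**Lemma 15.** *For $\mathcal T\in\mathbb T$, $v\in H^1(\Gamma)$, and $\psi\in L^2(\Gamma)$,*
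$$
|\langle\psi,v\rangle|\lesssim\|\psi\|_V\,B,\qquad\text{where}\quad B^2:=\|h^{-1/2}v\|_{L^2(\Gamma)}^2+\|h^{1/2}\nabla_\Gamma v\|_{L^2(\Gamma)}^2 .
$$

*Proof.* Let $\mathcal T^{(n)}\in\mathbb T$ be the $n$-fold uniform refinement of $\mathcal T$. We first show that
$$
\sum_{T,S\in\mathcal T^{(n)},\ T\cap S\ne\emptyset}h_T\,|\mu_T(v)-\mu_S(v)|^2\lesssim2^{-n/3}B^2 . \tag{19}
$$
Suppose that $T\cap S$ contains a point which is not a vertex of $\mathcal T_0$. Then $T$ and $S$ are joined by a chain of triangles through that point, in which consecutive triangles share an edge of the smaller one. The trace and Poincaré inequalities give $|\mu_T(v)-\mu_S(v)|\lesssim\|\nabla_\Gamma v\|_{L^2(\Omega_T)}$. These pairs contribute $O(2^{-n}B^2)$.

In the remaining pairs, both triangles contain a vertex of $\mathcal T_0$. Each $R\in\mathcal T$ has at most three such descendants $T\in\mathcal T^{(n)}$. The Hölder and Sobolev inequalities give
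$$
h_T|\mu_T(v)|^2\lesssim h_T^{1/3}\|v\|_{L^6(R)}^2\lesssim2^{-n/3}\big(h_R^{-1}\|v\|_{L^2(R)}^2+h_R\|\nabla_\Gamma v\|_{L^2(R)}^2\big).
$$
This proves (19).

Now define Lipschitz functions on $\mathbb R^3$ by
$$
W_0:=\sum_{T\in\mathcal T}\mu_T(v)\,\zeta_T,\qquad W_n:=\sum_{T\in\mathcal T^{(n)}}\ \sum_{S\in\mathcal T^{(n-1)}}\big(\mu_T(v)-\mu_S(v)\big)\,\zeta_T\zeta_S\quad(n\ge1).
$$
We have $\|\nabla W_0\|_{L^2(\mathbb R^3)}^2\lesssim\sum_Th_T\mu_T(v)^2\lesssim B^2$. If $\zeta_T\zeta_S\ne0$, then the parent of $T$ touches $S$. Hence the Poincaré inequality on that parent and (19) give $\|\nabla W_n\|_{L^2(\mathbb R^3)}^2\lesssim2^{-n/3}B^2$.

On $\Gamma$, we have $W_0+\dots+W_n=\sum_{T\in\mathcal T^{(n)}}\mu_T(v)\zeta_T$. By the Poincaré inequality and (19), this tends to $v$ in $L^2(\Gamma)$. The claim follows from (3) and the geometric series. ∎

The next proof uses the splitting into near field and far field from [FKMP13].

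**Lemma 16.** *Let $T\in\mathcal T\in\mathbb T$ and $\psi\in L^{4/3}(\Gamma)$. Then*
$$
h_T^{1/2}\|\nabla_\Gamma V(\psi\chi_{\Gamma\setminus\Omega_T})\|_{L^2(T)}\lesssim\|\nabla V\psi\|_{L^2(U_T)}+\|\psi\|_{L^{4/3}(\Omega_T)} . \tag{20}
$$
*If $\psi\in\mathcal P^0(\mathcal T)$, then $V\psi\in H^1(\Gamma)$, the right-hand side of (20) also bounds $h_T^{1/2}\|\nabla_\Gamma V\psi\|_{L^2(T)}$, and*
$$
\|h^{1/2}\nabla_\Gamma V\psi\|_{L^2(\Gamma)}\lesssim\|\psi\|_V . \tag{21}
$$

*Proof.* The potential $u:=V(\psi\chi_{\Gamma\setminus\Omega_T})$ is harmonic in $U_T$. Hence $h_T\|\nabla u\|_{L^2(T)}^2\lesssim\|\nabla u\|_{L^2(U_T)}^2$. The planar trace inequality from Section 2.1 gives $\|\psi\chi_{\Omega_T}\|_V\lesssim\|\psi\|_{L^{4/3}(\Omega_T)}$. This proves (20).

Let $S$ touch $T$. The derivative of $V\chi_S$ normal to $S$ is a solid angle divided by $4\pi$, and hence bounded. Its gradient parallel to $S$ equals $-\int_{\partial S}G(x-y)\,\mathbf n(y)\,ds(y)$, with the outer conormal $\mathbf n$. Thus
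$$
|\nabla_\Gamma V\chi_S(x)|\lesssim\log\big(2+h_S/\operatorname{dist}(x,\partial S)\big).
$$
Projecting the edges of $S$ onto the plane of $T$, we see that $\|\nabla_\Gamma V\chi_S\|_{L^2(T)}\lesssim h_T$.

For $\psi\in\mathcal P^0(\mathcal T)$, the near field therefore contributes at most a multiple of $\|h^{1/2}\psi\|_{L^2(\Omega_T)}\simeq\|\psi\|_{L^{4/3}(\Omega_T)}$. Since $V\psi$ is continuous, it belongs to $H^1(\Gamma)$. Summation over $T$, together with (3) and (7), proves (21). ∎

**Proposition 17.** *Let $\mathcal T_\circ\in\mathbb T$ refine $\mathcal T_\bullet\in\mathbb T$, and let $\psi_\bullet\in\mathcal P^0(\mathcal T_\bullet)$ and $\psi_\circ\in\mathcal P^0(\mathcal T_\circ)$. The following holds with $C=C(\gamma)$.*

- **(A1)** $|\eta_\circ(\mathcal U,\psi_\circ)-\eta_\bullet(\mathcal U,\psi_\bullet)|\le C\|\psi_\circ-\psi_\bullet\|_V$ *for all* $\mathcal U\subseteq\mathcal T_\bullet\cap\mathcal T_\circ$.
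- **(A2)** $\eta_\circ(\mathcal T_\circ\setminus\mathcal T_\bullet,\psi_\circ)^2\le\frac34\,\eta_\bullet(\mathcal T_\bullet\setminus\mathcal T_\circ,\psi_\bullet)^2+C\|\psi_\circ-\psi_\bullet\|_V^2$.
- **(A3)** $\|\phi^\star-\phi_\bullet^\star\|_V\le C\,\eta_\bullet(\phi_\bullet^\star)$.
- **(A4)** $\|\phi_\circ^\star-\phi_\bullet^\star\|_V\le C\,\eta_\bullet(\mathcal R,\phi_\bullet^\star)$ *for some* $\mathcal T_\bullet\setminus\mathcal T_\circ\subseteq\mathcal R\subseteq\mathcal T_\bullet$ *with* $\#\mathcal R\le C\,\#(\mathcal T_\bullet\setminus\mathcal T_\circ)$.

*Proof.* Properties (A1) and (A2) follow from (21) on $\mathcal T_\circ$, the triangle and Young inequalities, and the fact that splitting halves the diameter.

The residual $r:=f-V\phi_\bullet^\star$ has mean zero on each $T\in\mathcal T_\bullet$. Therefore $\|r\|_{L^2(T)}\le h_T\|\nabla_\Gamma r\|_{L^2(T)}$. Lemma 15 with $v=r$ proves (A3).

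For (A4), let $\mathcal N\subseteq\mathcal T_\bullet$ consist of the triangles which touch $\mathcal T_\bullet\setminus\mathcal T_\circ$, and let $\mathcal R$ consist of those which touch $\mathcal N$. The function $\zeta:=\sum_{T\in\mathcal N}\zeta_T$ equals one on refined triangles and vanishes on triangles outside $\mathcal R$. Put $e:=\phi_\circ^\star-\phi_\bullet^\star$. Since $\int_Ter=0$ on non-refined triangles,
$$
\|e\|_V^2=\langle e,r\rangle=\langle e,\zeta r\rangle-\sum_{T\in\mathcal T_\bullet\cap\mathcal T_\circ}\int_Te\,\zeta r .
$$
Both terms are $O(\|e\|_V\,\eta_\bullet(\mathcal R,\phi_\bullet^\star))$. For the first, use Lemma 15 on $\mathcal T_\bullet$. For the second, use (7) on $\mathcal T_\circ$. ∎

**6.3. Proof of Theorem 6.** We use the following result of [FHPS19, Sections 6.2–6.5]; the marking bound is Step 1 of the proof of Theorem 8(c) there. Its proof uses only the Hilbert space setting with nested spaces, (A1)–(A4), the overlay estimate, and the contraction of PCG with a uniform factor $q_{\rm pcg}<1$.

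> Assertions (a) and (b) of Theorem 6 hold with constants that depend only on $q_{\rm pcg}$ and the constants in (A1)–(A3), and for (b) also on $\theta$ and $\lambda$. Suppose that $\theta$ and $\lambda$ are sufficiently small in terms of $q_{\rm pcg}$ and the constants in (A1) and (A4). If $\nu$ is the last PCG step on $\mathcal T_j$, then
> $$\#\mathcal M_j\le C\,\|\phi^\star\|_{\mathbb A_s}^{1/s}\,\Lambda_\nu^{-1/s},$$
> where $C$ depends only on the quantities just named, $C_{\rm mark}$, and $s$.

By Lemma 13, Remark 3, Lemma 14, and Proposition 17, these hypotheses hold with constants that depend only on $\gamma$. This proves (a) and (b).

For (c), hidden constants may depend on the same quantities as $C_{\rm opt}$. Let $m\ge1$ be the first index with $\Lambda_m\le\varepsilon$. By (b),
$$
\varepsilon<\Lambda_{m-1}\le C_{\rm lin}\,q_{\rm lin}^{m-1-\nu}\Lambda_\nu\qquad\text{for }0\le\nu<m .
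$$
The case $\nu=0$ gives $m\lesssim\log(2\Lambda_0/\varepsilon)$. For $1\le\nu\le m$, Lemma 14 and the marking bound yield
$$
N_\nu-N_0\lesssim\|\phi^\star\|_{\mathbb A_s}^{1/s}\sum_{\nu'<\nu}\Lambda_{\nu'}^{-1/s}\lesssim\|\phi^\star\|_{\mathbb A_s}^{1/s}\,\varepsilon^{-1/s}\,q_{\rm lin}^{(m-\nu)/s}.
$$
Summation over $\nu$ proves (10). ∎

## 7. Proof of Theorem 7 (Worst-Case Complexity)

For a fixed polyhedron, the edge and vertex singularities of $\phi^\star$ are classical; see [vPS90]. We need bounds which are uniform in the geometry, and obtain them from the maximum principle.

**Step 1 (localization).** Let $u:=V\phi^\star$. Its trace on $\Gamma$ is $f$, and $\int\nabla u\cdot\nabla w=0$ for all $w\in\dot H^1$ with zero trace on $\Gamma$.

Fix $K\in\mathcal T_0$, and let $f_K$ be the value of $f$ on $K$. Since $U_K^+$ meets only triangles which touch $K$, the function $u-f_K$ vanishes on $\Gamma\cap U_K^+$. We may therefore test with a cutoff function times an odd, increasing Lipschitz function of $u-f_K$. This shows that $u-f_K$ satisfies the Caccioppoli inequality in $U_K^+$, and that $v:=|u-f_K|$ is subharmonic there.

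Let $M_K$ be the supremum of $v$ over the $3c_0h_K$-neighborhood of $K$. The mean value and Friedrichs inequalities give $h_KM_K^2\lesssim\|\nabla u\|_{L^2(U_K^+)}^2$. Hence
$$
\sum_{K\in\mathcal T_0}h_KM_K^2\lesssim\|\phi^\star\|_V^2 . \tag{22}
$$
In Steps 2 and 4, we normalize $h_K=M_K=1$. The case $M_K=0$ is trivial.

**Step 2 (pointwise bounds).** Let $r(x)$ be the distance from $x$ to $\partial K$, and $\varrho(x)$ its distance to the vertices of $K$. Let $x_0\in\partial K$ not be a vertex. For $R=c_1\varrho(x_0)$ with a small $c_1=c_1(\gamma)\le c_0$, the set $K\cap B(x_0,R)$ is a half disc.

Choose coordinates $\xi$ in which this ball is the unit ball and the half disc lies in $\{\xi_1\le0,\ \xi_2=0\}$. The function
$$
6\operatorname{Re}\sqrt{\xi_1+i\xi_2}+|\xi|^2-3\xi_2^2
$$
is harmonic off the half disc and nonnegative on it. It is at least one on the unit sphere, because there $|\xi_2|\le2\operatorname{Re}\sqrt{\xi_1+i\xi_2}$. The weak maximum principle gives
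$$
v(x)\le7\,\big(|x-x_0|/R\big)^{1/2}\sup_{B(x_0,R)}v\qquad\text{for }x\in B(x_0,R). \tag{23}
$$

Next, let $a$ be a vertex of $K$, and put $m(R):=\sup_{B(a,R)}v$ for $R$ small in terms of $\gamma$. Apply (23) at a point $x_0$ on an adjacent edge with $|x_0-a|=R/4$. It shows that $v\le m(R)/2$ on $B(x_0,c_2R)$, for some $c_2=c_2(\gamma)\le1/8$. For $x\in B(a,R/8)$, we have $B(x_0,c_2R)\subset B(x,R/2)\subset B(a,R)$. The mean value inequality thus gives $m(R/8)\le(1-4c_2^3)\,m(R)$. By iteration, $v\lesssim\varrho^\tau$ for some $\tau=\tau(\gamma)\in(0,1/2]$.

Where $r(x)$ is small compared with $\varrho(x)$, we combine this bound with (23) at the nearest point of $\partial K$. Elsewhere $r\simeq\varrho$. In both cases,
$$
v\lesssim r^{1/2}\varrho^{\tau-1/2}\qquad\text{on the }2c_0\text{-neighborhood of }K. \tag{24}
$$

For $x$ in the interior of $K$, (M4) provides a ball around $x$ of radius $\simeq r(x)$ which meets $\Gamma$ only in a disc in $K$. We reflect $u-f_K$ oddly from either side and use interior estimates. The jump of the normal derivative of $u$ thus satisfies
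$$
|\phi^\star|+r\,|\nabla_\Gamma\phi^\star|\lesssim r^{-1/2}\varrho^{\tau-1/2}\qquad\text{on }K. \tag{25}
$$
This jump belongs to $L^{4/3}(\Gamma)$. It does represent the functional $\phi^\star$, since test functions which vanish near all edges are dense in $\dot H^1$.

**Step 3 (comparison meshes).** Let $J\in\mathbb N_0$ and $t:=2^{-J}$. For a descendant $T$ of $K\in\mathcal T_0$, let $d(T)$ be its distance to $\partial K$ in the metric from the proof of Lemma 14. Starting from $\mathcal T_0$, split a triangle of generation $n$ if and only if
$$
n<J\qquad\text{and}\qquad d(T)\le D_n:=2^{-n}\,2^{2(J-n)/3}.
$$
Call the resulting mesh $\mathcal T^J$, and its estimator $\eta$.

If $T$ satisfies this criterion and touches a triangle $S$ of generation $n-1$, then $d(S)\le D_n+2^{-n}\le D_{n-1}$. So $S$ is split as well, and $\mathcal T^J\in\mathbb T$. In each $K$, at most $O(4^nD_n)=O(2^{(2J+n)/3})$ triangles of generation $n$ are split. Therefore
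$$
\#\mathcal T^J\lesssim N_0\,2^J . \tag{26}
$$

Let $\mathcal B_1$ be the set of elements which touch an edge of $\mathcal T_0$, and let $\mathcal B_{i+1}$ be the set of those which touch $\mathcal B_i$. For $T\subseteq K$ and $h_K=1$, the construction gives the following.

- If $T\in\mathcal B_3$, then $h_T\simeq t$, and $r\lesssim t$ on $U_T^+$.
- If $T\notin\mathcal B_1$, then $r\gtrsim t$ and $h_T\lesssim t^{2/5}r^{3/5}$ on $T$.

**Step 4 (local errors).** Define $\psi\in\mathcal P^0(\mathcal T^J)$ by $\psi|_T:=\mu_T(\phi^\star)$, and put $e:=\phi^\star-\psi$. By the Poincaré inequality and (25),
$$
\sum_{T\subseteq K,\ T\notin\mathcal B_1}h_T\|e\|_{L^2(T)}^2\lesssim\int_{K\cap\{r\gtrsim t\}}(t/r)^{6/5}\varrho^{2\tau-1}\lesssim t .
$$
In the last step, we integrated across and along the nearest edge and used $\tau>0$.

For $T\in\mathcal B_3$ with $T\subseteq K$, we integrate (25), and we combine the Caccioppoli inequality with (24). This gives
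$$
\|\phi^\star\|_{L^{4/3}(T)}^2+\|\nabla u\|_{L^2(U_T)}^2\lesssim t^2\,(t+\varrho(x_T))^{2\tau-1}.
$$
The sum over these $T$ is bounded by a multiple of $\sum_{1\le i\le1/t}t^2(it)^{2\tau-1}\lesssim t$.

Without the normalization, both bounds acquire the factor $h_KM_K^2$. By (22),
$$
\sum_{T\notin\mathcal B_1}h_T\|e\|_{L^2(T)}^2+\sum_{T\in\mathcal B_3}\Big(\|\phi^\star\|_{L^{4/3}(T)}^2+\|\nabla u\|_{L^2(U_T)}^2\Big)\lesssim t\,\|\phi^\star\|_V^2 . \tag{27}
$$

**Step 5 (error and estimator).** The function $e$ has mean zero on each $T$, and $\|w-\mu_T(w)\|_{L^4(T)}\lesssim\|\nabla w\|_{L^2(U_T)}$ for $w\in\dot H^1$. Hence (3), the Hölder inequality, and (27) give
$$
\|e\|_V^2\lesssim\sum_T\|e\|_{L^{4/3}(T)}^2\lesssim t\,\|\phi^\star\|_V^2 . \tag{28}
$$
For $T\in\mathcal B_2$, we use $\nabla_\Gamma f=0$ and Lemma 16 to see that
$$
\eta(\{T\},\psi)\lesssim\|\nabla u\|_{L^2(U_T)}+\|\nabla Ve\|_{L^2(U_T)}+\|\phi^\star\|_{L^{4/3}(\Omega_T)} .
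$$
For $T\notin\mathcal B_2$, the patch $\Omega_T$ is planar and contains no element of $\mathcal B_1$. On a plane, $\nabla_\Gamma V$ is a bounded Fourier multiplier. Since $f-V\psi=Ve$ on $T$, estimate (20) yields
$$
\eta(\{T\},\psi)\lesssim\|\nabla Ve\|_{L^2(U_T)}+h_T^{1/2}\|e\|_{L^2(\Omega_T)} .
$$
By (27) and (28), we conclude that $\eta(\psi)^2\lesssim t\|\phi^\star\|_V^2$. The Galerkin solution $\phi_\bullet^\star$ on $\mathcal T^J$ satisfies $\|\phi^\star-\phi_\bullet^\star\|_V^2+\|\phi_\bullet^\star-\psi\|_V^2=\|e\|_V^2$. With (A1), this gives
$$
\|\phi^\star-\phi_\bullet^\star\|_V+\eta(\phi_\bullet^\star)\lesssim2^{-J/2}\,\|\phi^\star\|_V . \tag{29}
$$

**Step 6 (conclusion).** Given $n\in\mathbb N_0$, choose the largest $J$ with $\#\mathcal T^J-N_0\le n$. This is possible since $\mathcal T^0=\mathcal T_0$. By (26), we have $n+1\le\#\mathcal T^{J+1}\lesssim N_02^J$. Hence (29) proves (11).

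Since $\nabla_\Gamma f=0$, we have $\Lambda_0=\|\phi^\star\|_V$. Assertion (a) now follows from (10) with $s=1/2$.

For (b), choose $J$ with $2^J\simeq\varepsilon^{-2}$ such that the error in (29) is at most $\varepsilon\|\phi^\star\|_V/2$. The mesh $\mathcal T^J$ has $O(N_0\varepsilon^{-2})$ elements and satisfies $L\le L_0+J$. By Lemma 13, Theorem 4 applies to it. We use that theorem with accuracy $\varepsilon/2$. ∎
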